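# Gauss congruences of every order: lifting, classification and cyclic sieving

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gossow determined all $q$-Gauss congruences lying over a given integer sequence. This is the case $r=1$ of Gorodetsky's $q$-Gauss congruences of order $r$, which underlie the supercongruences for binomial coefficients and Apéry numbers. We solve the problem for every $r$. We find the exact condition for an integer sequence to have a lift of order $r$, and we parametrise all lifts explicitly. We then show that a lift with nonnegative coefficients exists whenever the necklace numbers are also nonnegative. This determines which cyclic actions admit cyclic sieving of order $r$. The positivity theorem rests on the exact solution of a Prouhet–Tarry–Escott problem in reduced residue classes.

## 1. Introduction

### 1.1 Setting

Write $\mathbb N=\{0,1,2,\dots\}$ and $[n]_q=1+q+\dots+q^{n-1}$.

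As in [Gos], let $S$ be a ranked semigroup with finite decomposition. That is, $S$ is a commutative semigroup with an additive map $s\mapsto|s|\in\mathbb Z_{\ge1}$, and each element can be written as a sum in only finitely many ways. If $s=d\cdot t$ with $d\ge1$, we write $t\mid s$ and $s/t=d$. The main example is $S=\mathbb Z_{\geq 1}$.

The *necklace numbers* $b_s$ of an integer sequence $(a_s)$ are defined by
$$|s|\,b_s=\sum_{t\mid s}\mu(s/t)a_t,\qquad\text{equivalently}\qquad a_s=\sum_{t\mid s}|t|\,b_t .$$
The sequence satisfies *Gauss congruence* if every $b_s$ is an integer. A sequence $(f_s)$ in $\mathbb Z[q]$ satisfies *$q$-Gauss congruence* if
$$\sum_{t\mid s}\mu(s/t)f_t(q^{s/t})\equiv0\pmod{[\,|s|\,]_q}\qquad(s\in S).$$

Fix $r\ge1$ throughout. Call $f\in\mathbb Z[q]$ **balanced modulo $n$** if, for each $0\le j<r$, the value $\omega^jf^{(j)}(\omega)$ at an $n$-th root of unity $\omega$ depends only on the order of $\omega$.

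A **lift of order $r$** of $(a_s)$ is a sequence $(f_s)$ satisfying $q$-Gauss congruence, such that $f_s(1)=a_s$ and $f_s$ is balanced modulo $|s|$ for every $s$. For $S=\mathbb Z_{\ge1}$ these are exactly Gorodetsky's *$q$-Gauss congruences of order $r$* [Gor, §1.3]. For $r=1$, balance follows from $q$-Gauss congruence.

### 1.2 Previous results

**Order one.** Gossow's main theorem [Gos, Theorem 1.2 and §4.3] settles $r=1$. A lift exists if and only if all $b_s$ are integers. The lifts are then exactly the sequences with
$$f_s(q)\equiv\sum_{t\mid s}b_t\,[\,|t|\,]_{q^{s/t}}\pmod{q^{|s|}-1}\qquad(s\in S).\tag{1}$$
Gossow also expresses this residue by Ramanujan sums and by $q$-multinomial coefficients. Narayan and Uday Kiran [NU] later gave an equivalent description of the order-one case, and generalised it in another direction.

**Higher order.** For $S=\mathbb Z_{\ge1}$, Gorodetsky [Gor, §2.2] proved a necessary condition. A lift of order $r$ forces
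$$a_{np^k}\equiv a_{np^{k-1}}\pmod{p^{\,k\min(r,\,p-1)}}\tag{2}$$
for all primes $p$ and all $n,k\ge1$. He constructed lifts of order $3$ for $\binom{an}{bn}$, the Apéry numbers and an Almkvist–Zudilin sequence.

To my knowledge, no existence criterion, classification or general positivity theorem was known for any $r\ge2$.

### 1.3 New results

For a prime $p$ and $j\ge0$, put
$$w_p(j)=\sum_{i\ge0}\Big\lfloor\frac{j}{(p-1)p^i}\Big\rfloor,\qquad \delta_p(j)=w_p(j)-v_p(j!),\qquad D_j(n)=\prod_{p\mid n}p^{\delta_p(j)}.$$
Legendre's formula gives $\delta_p(j)\ge0$ and
$$\delta_p(j)=k-v_p(j!/k!),\qquad k=\lfloor j/(p-1)\rfloor.\tag{3}$$
Thus $\delta_p(j)\le j$, with equality for $p=2$, and $\delta_p(j)=0$ for $p>j+1$. Define
$$\lambda(n)=\lambda_r(n)=\frac{n^{r-1}}{D_{r-1}(n)}.$$
This is a multiplicative function with positive integer values, and $\lambda(d)\mid\lambda(n)$ whenever $d\mid n$.

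Let $U_d$ be the set of integers coprime to $d$. For each $j\geq 0$, fix a polynomial $B_{d,j}\in\mathbb Q[x]$ of degree $j$ that is integer-valued on $U_d$ and has leading coefficient $1/(j!\,D_j(d))$. Formula (4) below supplies one. For $0\le j<r$, set
$$E_{d,j}(q)=(1-q^d)^r\sum_{x\in U_d,\ x\ge0}B_{d,j}(x)\,q^x .$$
By Lemma 2.2, this is an integer polynomial of degree less than $rd$.

**Theorem 1 (existence and classification).** *An integer sequence $(a_s)$ has a lift of order $r$ if and only if $b_s\in\lambda(|s|)\mathbb Z$ for all $s$. For $S=\mathbb Z_{\ge1}$, this is equivalent to*
$$a_{np^k}\equiv a_{np^{k-1}}\pmod{p^{\,rk-\delta_p(r-1)}}\qquad\text{for all primes }p\text{ and all }n,k\ge1 .$$

*Suppose the condition holds. Write $n=|s|$ and $\kappa_{s,d}=\sum b_t$, summed over those $t\mid s$ for which $d$ divides $|t|$. Then the lifts of order $r$ are exactly the sequences*
$$f_s(q)=\sum_{d\mid n}\Bigg(\frac{\kappa_{s,d}}{\lambda(d)}E_{d,r-1}(q^{n/d})+\sum_{j=0}^{r-2}c_{s,d,j}E_{d,j}(q^{n/d})\Bigg)+(1-q^n)^rH_s(q).$$
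*The parameters $c_{s,d,j}\in\mathbb Z$ and $H_s\in\mathbb Z[q]$ are arbitrary, and are uniquely determined by the lift.*

For $r=1$, the sum over $d$ is Gossow's Ramanujan-sum polynomial.

Now let the cyclic group $C_n$ act on a finite set $X$. A polynomial $f$ exhibits *cyclic sieving* [RSW] if, for each $d\mid n$, its value at a primitive $d$-th root of unity is $\#X^{C_d}$. For $f$ to be the generating function of a statistic on $X$, its coefficients must be nonnegative. In order one, (1) gives nonnegativity at once. In higher order it is a Diophantine problem, and we show that it creates no new obstruction.

**Theorem 2 (positivity and cyclic sieving).**

*(a) There are polynomials $K_n\in\mathbb N[q]$, depending only on $n$ and $r$ and of degree $O_r(n)$, such that whenever $(a_s)$ has a lift of order $r$, one such lift is*
$$f_s(q)=\sum_{t\mid s}\frac{b_t}{\lambda(|t|)}K_{|t|}(q^{s/t}).$$

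*(b) The sequence $(a_s)$ has a lift of order $r$ in $\mathbb N[q]$ if and only if $b_s\in\lambda(|s|)\mathbb N$ for all $s$.*

*(c) Let $X$ be a finite $C_n$-set. There is a statistic $\mathrm{st}:X\to\mathbb N$ for which $\sum_{x\in X}q^{\mathrm{st}(x)}$ exhibits cyclic sieving and is balanced modulo $n$ if and only if, for every $d\mid n$, the number of orbits of size $d$ is divisible by $\lambda(d)$.*

The main step towards Theorem 2 is the following result.

**Theorem 3 (equal power sums in reduced residue classes).** *Let $n,N\ge1$. There exist multisets $Y_a\subset\mathbb N\cap(a+n\mathbb Z)$, one for each $a\in(\mathbb Z/n)^\times$, all of size $N$ and with the same power sums in degrees $1,\dots,r-1$, if and only if $\lambda(n)\mid N$.*

The difficulty lies at the primes $p\le r$. If $|s|^{r-1}\mid b_s$ for all $s$, one obtains a lift simply by using powers $[n]_q^r$. But this condition already fails for $\binom{2n}{n}$ with $r=3$, where $b_3=6$. On the other side, (2) is not sufficient. The sequence with $b_4=1$ and all other $b_n=0$ satisfies (2), yet has no lift of order $2$, since $\lambda_2(4)=2$.

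**Example.** We have $\delta_2(2)=2$ and $\delta_3(2)=1$. So every sequence with a lift of order $3$ satisfies
$$a_{2^kn}\equiv a_{2^{k-1}n}\pmod{2^{3k-2}},\qquad a_{3^kn}\equiv a_{3^{k-1}n}\pmod{3^{3k-1}},$$
whereas (2) gives the moduli $2^k$ and $3^{2k}$. By [Gor, §1.3], this applies to the Almkvist–Zudilin sequence $a_n=\sum_{i,j}\binom ni^2\binom nj\binom ij\binom{i+j}n$. For that sequence, $a_3-a_1=306$ is divisible by $9$ but not by $27$.

Theorem 1 is proved in Sections 2 and 3, by converting balance into a condition on integer-valued polynomials. Theorem 3 is proved in Section 4, using a $p$-adic construction and the asymptotic formula in the Hilbert–Kamke problem. Theorem 2 is deduced in Section 5. The polynomials $K_n$ are explicit for $r\le4$. For larger $r$, they are built from finitely many polynomials whose existence comes from the circle method.

## 2. The lattice of balanced polynomials

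Fix $n\geq 1$, and let $J=\mathbb Q[z]/(z^r)$. For $f=\sum_x c_xq^x$ and $a\in\mathbb Z/n$, put
$$F_a(f)=\sum_{x\equiv a\ (\mathrm{mod}\ n)}c_xe^{xz}\in J.$$
The constant term of $F_a(f)$ is the coefficient of $q^a$ in $f$ modulo $q^n-1$.

**Lemma 2.1.** *The polynomial $f$ is balanced modulo $n$ if and only if $F_a(f)$ depends only on $\gcd(a,n)$.*

*Proof.* The operators $q^j(d/dq)^j$ with $j<r$ span the same space as the operators $(q\,d/dq)^j$ with $j<r$. So $f$ is balanced exactly when
$$f(\omega e^z)\equiv\sum_a\omega^aF_a(f)\pmod{z^r}$$
is unchanged under $\omega\mapsto\omega^c$, for all $n$-th roots of unity $\omega$ and all $c\in(\mathbb Z/n)^\times$. By Fourier inversion, this means $F_{ca}(f)=F_a(f)$ for all $a$ and $c$. The orbits of $(\mathbb Z/n)^\times$ on $\mathbb Z/n$ are the level sets of $\gcd(\cdot,n)$. ∎

Let $V\subset\mathbb Q[x]$ be the space of polynomials of degree less than $r$. For $P\in V$ and $0\le a<n$, put
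$$\mathcal N_a(P)=(1-q^n)^r\sum_{y\ge0}P(a+ny)\,q^{a+ny}.$$

**Lemma 2.2.**

*(a) The map $\mathcal N_a$ is a linear bijection from $V$ onto $\{q^aA(q^n):A\in\mathbb Q[Q],\ \deg A<r\}$. The polynomial $\mathcal N_a(P)$ has integer coefficients if and only if $P(a+n\mathbb Z)\subset\mathbb Z$.*

*(b) There is a linear bijection $T:V\to J$, independent of $a$, such that $\mathcal N_a(P)(e^z)=T(P)$ in $J$. The constant term of $T(P)$ is $(r-1)!\,n^{r-1}[x^{r-1}]P$.*

*Proof.* (a) The polynomials $\binom{(x-a)/n}{j}$ with $0\le j<r$ form a $\mathbb Z$-basis of the elements of $V$ that are integer-valued on $a+n\mathbb Z$. Their images are $q^aQ^j(1-Q)^{r-1-j}$, where $Q=q^n$. By triangularity, the polynomials $Q^j(1-Q)^{r-1-j}$ form a $\mathbb Z$-basis of the integer polynomials of degree less than $r$.

(b) For real $z<0$,
$$\mathcal N_a(P)(e^z)=(1-e^{nz})^r\,P\Big(\frac d{dz}\Big)\frac{e^{az}}{1-e^{nz}}.$$
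The last fraction equals $-1/(nz)$ plus a function holomorphic at $0$, and the holomorphic part contributes $O(z^r)$. So we may take
$$T(x^j)=\frac{j!}{n}\,\frac{(1-e^{nz})^r}{(-z)^{j+1}}=j!\,n^{r-1}(-z)^{r-1-j}\bigl(1+O(z)\bigr).$$
This shows that $T$ is bijective, and gives its constant term. ∎

The next lemma is a standard computation with Bhargava's $p$-orderings [Bha]. We include a proof.

Let $u_{p,1}<u_{p,2}<\cdots$ be the positive integers prime to $p$. The number $j!D_j(d)$ is the least common multiple of $j!$ and the numbers $p^{w_p(j)}$ for $p\mid d$. Hence there are integers $\beta,\beta_p$ with
$$\frac{\beta}{j!}+\sum_{p\mid d}\frac{\beta_p}{p^{w_p(j)}}=\frac1{j!D_j(d)}.$$
Put
$$B_{d,j}(x)=\beta\binom xj+\sum_{p\mid d}\frac{\beta_p}{p^{w_p(j)}}\prod_{i=1}^j(x-u_{p,i}).\tag{4}$$

**Lemma 2.3.** *The polynomial (4) is integer-valued on $U_d$. If $P\in\mathbb Q[x]$ has degree at most $j$ and is integer-valued on $U_d$, then $j!D_j(d)[x^j]P\in\mathbb Z$. Consequently, $B_{d,0},\dots,B_{d,r-1}$ form a $\mathbb Z$-basis of $\{P\in V:P(U_d)\subset\mathbb Z\}$.*

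*Proof.* Modulo $p^k$, the sequence $u_i=u_{p,i}$ runs through the units periodically, with period $\varphi(p^k)$. So for $x$ prime to $p$,
$$v_p\Big(\prod_{i\le j}(x-u_i)\Big)=\sum_{k\ge1}\#\{i\le j:u_i\equiv x\bmod p^k\}\ge\sum_{k\ge1}\Big\lfloor\frac j{\varphi(p^k)}\Big\rfloor=w_p(j),$$
with equality at $x=u_{j+1}$. This proves the first claim.

We check the second claim at each prime $p$. If $p\nmid d$, then $U_d$ is dense in $\mathbb Z_p$. Hence the $j$-th difference $\Delta^jP(0)=j![x^j]P$ lies in $\mathbb Z_p$.

If $p\mid d$, then $U_d$ is dense in $\mathbb Z_p^\times$, so $P(u_i)\in\mathbb Z_p$ for all $i$. The polynomials $\prod_{i\le k}(x-u_i)/(u_{k+1}-u_i)$ with $0\le k\le j$ have a unitriangular matrix of values at $u_1,\dots,u_{j+1}$, with entries in $\mathbb Z_p$. So $P$ is a $\mathbb Z_p$-combination of them, and $p^{w_p(j)}[x^j]P\in\mathbb Z_p$.

The last claim follows by induction on the degree. ∎

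Put $\rho_d(q)=\sum_{x\in U_d,\ 0\le x<d}q^x$. The polynomials $\rho_d(q^{n/d})$ for $d\mid n$ have disjoint supports, and their sum is $[n]_q$.

**Proposition 2.4.** *A polynomial $f\in\mathbb Z[q]$ is balanced modulo $n$ if and only if*
$$f(q)=\sum_{d\mid n}\sum_{j=0}^{r-1}c_{d,j}E_{d,j}(q^{n/d})+(1-q^n)^rH(q)$$
*with $c_{d,j}\in\mathbb Z$ and $H\in\mathbb Z[q]$. This expression is unique, and*
$$f(q)\equiv\sum_{d\mid n}c_{d,r-1}\,\lambda(d)\,\rho_d(q^{n/d})\pmod{q^n-1}.\tag{5}$$

*Proof.* Every $F_a$ vanishes on multiples of $(1-q^n)^r$. After division with remainder, we may therefore assume $\deg f<rn$.

By Lemma 2.2, we have $f=\sum_{a=0}^{n-1}\mathcal N_a(P_a)$ for unique $P_a\in V$, and $F_a(f)=T(P_a)$. Since $T$ is injective, Lemma 2.1 shows that $f$ is balanced exactly when $P_a$ depends only on $\gcd(a,n)$.

In that case, write $P_a(x)=R_d(dx/n)$ when $\gcd(a,n)=n/d$. The integers $x$ with $\gcd(x,n)=n/d$ form the set $(n/d)U_d$. Hence
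$$f=\sum_{d\mid n}(1-q^n)^r\sum_{x\in U_d,\ x\ge0}R_d(x)\,q^{nx/d}.$$
By Lemma 2.2(a), such an expression has integer coefficients exactly when each $R_d$ is integer-valued on $U_d$. Lemma 2.3 now gives the expansion and its uniqueness.

Finally, if $\gcd(a,n)=n/d$, the constant term of $F_a(f)$ is
$$(r-1)!\,n^{r-1}[x^{r-1}]P_a=(r-1)!\,d^{r-1}[x^{r-1}]R_d=c_{d,r-1}\lambda(d).$$
This proves (5). ∎

## 3. Proof of Theorem 1

Either condition in the theorem implies that all $b_s$ are integers, so assume this. With $n=|s|$, the right side of (1) equals $\sum_{d\mid n}\kappa_{s,d}\,\rho_d(q^{n/d})$.

By (1) and Proposition 2.4, $(f_s)$ is a lift of order $r$ exactly when each $f_s$ has an expansion as in that proposition with
$$c_{d,r-1}\,\lambda(d)=\kappa_{s,d}\qquad\text{for all }d\mid n.$$
Since $\kappa_{s,n}=b_s$, this forces $\lambda(n)\mid b_s$.

Conversely, suppose $\lambda(|t|)\mid b_t$ for all $t$. Every term $b_t$ of $\kappa_{s,d}$ is then divisible by $\lambda(d)$, because $d$ divides $|t|$. So the equations determine integers $c_{d,r-1}$, and all other parameters are free. This proves the criterion and the classification.

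Now let $S=\mathbb Z_{\ge1}$. For $p\mid d$ we have $v_p(d\lambda(d))=r\,v_p(d)-\delta_p(r-1)$. The difference $a_{np^k}-a_{np^{k-1}}$ is a sum of terms $d\,b_d$ with $p^k\mid d$. So the criterion implies the stated congruences.

Conversely, if $n=p^kn'$ with $k\ge1$ and $p\nmid n'$, then
$$nb_n=\sum_{d\mid n'}\mu(n'/d)\,(a_{dp^k}-a_{dp^{k-1}}).$$
So the congruences imply that $n\lambda(n)$ divides the integer $nb_n$. ∎

## 4. Proof of Theorem 3

Put $m=r-1$. A *system of size $N$ modulo $n$* is a polynomial $G\in\mathbb N[q]$ with all exponents coprime to $n$, such that $F_a(G)$ is the same for all $a\in(\mathbb Z/n)^\times$ and has constant term $N$. Under $G=\sum_a\sum_{y\in Y_a}q^y$, systems correspond exactly to the families in Theorem 3.

A system is balanced by Lemma 2.1, and is congruent to $N\rho_n$ modulo $q^n-1$. So (5) gives $\lambda(n)\mid N$. Positive multiples of a system are systems. It therefore remains to construct a system $G_n$ of size exactly $\lambda(n)$.

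### 4.1 Reduction to odd primes $p\le r$

We use three constructions.

**(i)** The polynomial $[n]_q^r$ vanishes to order $r$ at every $n$-th root of unity other than $1$. By Fourier inversion, $F_a([n]_q^r)=[n]_{e^z}^r/n$ for every $a$. Deleting the terms whose exponents are not coprime to $n$ gives a system of size $n^m$. This is a variant of Prouhet's classical construction.

**(ii)** Let $G$ be a system of size $N$ modulo a prime $p$, and let $k\geq 1$. Then $G(q)\,[p^{k-1}]_{q^p}^r$ is a system of size $Np^{(k-1)m}$ modulo $p^k$. Indeed, apply the formula in (i), with modulus $p^{k-1}$, to the product of $[p^{k-1}]_{q^p}^r$ with each monomial of $G$. For a unit $a$ modulo $p^k$, we find that $F_a$ of the whole product is
$$F_{a\bmod p}(G)\cdot[p^{k-1}]_{e^{pz}}^r/p^{k-1}.$$

**(iii)** Let $G$ and $G'$ be systems of sizes $N$ and $N'$ modulo coprime integers $n$ and $n'$. Then $G(q^{n'})G'(q^n)$ is a system of size $NN'$ modulo $nn'$. This holds because $(a,a')\mapsto n'a+na'$ is a bijection from pairs of units to units.

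By (ii), (iii) and the definition of $\lambda$, it suffices to treat a prime $n=p$. For $p=2$ we have $\lambda(2)=1$, and we take $G_2=q$. For $p>r$ we have $\lambda(p)=p^m$, and we use (i). So from now on, $p$ is odd and $m\ge p-1$.

### 4.2 The cases $p=3$, $m\le8$

Each row below lists the multiplicities of a multiset $Y\subset1+3\mathbb Z$.

| $m$ | $\lambda(3)$ | $1$ | $-2$ | $4$ | $-5$ | $7$ | $-8$ |
|---|---|---|---|---|---|---|---|
| 2 | 3 | 2 | 1 | 0 | 0 | 0 | 0 |
| 3, 4 | 27 | 16 | 10 | 1 | 0 | 0 | 0 |
| 5, 6 | 81 | 42 | 30 | 7 | 2 | 0 | 0 |
| 7, 8 | 243 | 92 | 80 | 42 | 24 | 4 | 1 |

In each row, $\#Y=\lambda(3)$ and $\sum_{y\in Y}y^j=0$ for all odd $j\le m$. For example, in the last row both sides of
$$92+42\cdot4^j+4\cdot7^j=80\cdot2^j+24\cdot5^j+8^j$$
equal $288$, $4152$, $110328$, $3982392$ for $j=1,3,5,7$ respectively.

Hence $Y$ and $-Y$ have equal power sums up to degree $m$. So do $Y_1=9+Y$ and $Y_2=9-Y$, and these are the required multisets.

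### 4.3 The size of $\lambda(p)$ in the remaining cases

We may now assume that either $p\ge5$ and $m\ge p-1$, or $p=3$ and $m\ge9$. In particular, $m\ge4$. Put
$$N=\lambda(p),\qquad h=\Big\lfloor\frac{m-1}{p-1}\Big\rfloor,\qquad\gamma=\lfloor\log_pm\rfloor .$$
Note that $m\le(p-1)(h+1)$.

**Lemma 4.1.** *We have $N\ge p^{h+\gamma+2}\ge(m+1)^2$.*

*Proof.* Let $k=\lfloor m/(p-1)\rfloor$. By (3), $v_p(N)=m-k+v_p(m!/k!)$.

If $p\ge5$, then $k+h<m/2$ and $m\ge\max(4,5^\gamma)\ge2\gamma+2$. Hence $v_p(N)-h>m/2\ge\gamma+1$.

If $p=3$, then $k+h=m-1$, so $v_3(N)-h=1+v_3(m!/k!)$. The number $m!/k!$ is $2^k$ times the product of the odd numbers up to $m$. Since $\gamma\ge2$, that product contains the distinct factors $3$ and $3^\gamma$. Hence $v_3(N)-h\ge\gamma+2$.

Finally, $p^{\gamma+1}\ge m+1$ and $p^{h+1}\ge1+(p-1)(h+1)\ge m+1$. ∎

### 4.4 A $p$-adic solution

Let $R=\mathbb Z_p[u]/(u^{m+1})$ and $Q=1+u$. For $y\in\mathbb Z_p$, put $Q^y=\sum_{j\le m}\binom yju^j\in R$.

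**Lemma 4.2.** *Every $A\in R$ that is congruent to $N$ modulo $u$ can be written as $A=Q^{y_1}+\dots+Q^{y_N}$ with $y_i\in\mathbb Z_p$, where at least $m$ of the $y_i$ are distinct.*

*Proof.* Let $L=\log(1+u)\in R[1/p]$. Then $p^\gamma L\in R$ and $u^mL=0$. Consider the ideal $I=p^{\gamma+1}LR$ of $R$.

*Step 1. Every element of $I$ has the form $\sum_{i=0}^{m-1}(Q^{i+\varepsilon_i}-Q^i)$ with $\varepsilon_i\in p^{\gamma+1}\mathbb Z_p$.*

We have $Q^\varepsilon-1=L\cdot(\varepsilon+\psi(\varepsilon))$, where $\psi(\varepsilon)=\sum_{j\ge2}\varepsilon^jL^{j-1}/j!$ is a finite sum. For $\varepsilon,\varepsilon'\in p^{\gamma+1}\mathbb Z_p$, the $j$-th term of $\psi(\varepsilon)-\psi(\varepsilon')$ lies in $(\varepsilon-\varepsilon')(p^{j-1}/j!)R$. Since $v_p(j!)\le(j-1)/2$, we get
$$\psi(\varepsilon)-\psi(\varepsilon')\in p(\varepsilon-\varepsilon')R.\tag{6}$$

Let $B\in p^{\gamma+1}R$. To represent $LB$, it suffices to solve
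$$\sum_{i<m}\varepsilon_iQ^i=B-\sum_{i<m}\psi(\varepsilon_i)Q^i\qquad\text{in }R/(u^m).$$
The elements $1,Q,\dots,Q^{m-1}$ form a $\mathbb Z_p$-basis of $R/(u^m)$. By (6) and $\psi(0)=0$, the coordinates of the right side define a contraction of $(p^{\gamma+1}\mathbb Z_p)^m$ into itself. Its fixed point solves the equation.

*Step 2. Put $c=\gamma+1+h$ and $c'=\gamma+\lfloor h/p\rfloor$. Then $p^c(Q-1)\in I$ and $p^{c'}(Q^p-1)\in I$.*

For $k\geq 1$, let $\Lambda_k$ be the ring of series $\sum\alpha_ju^j\in\mathbb Q_p[[u]]$ with $v_p(\alpha_j)\ge-j/k$ for all $j$. These rings decrease as $k$ grows. Each is closed under coefficientwise limits, and under inverting series with constant term $1$.

The polynomial $\Phi_{p^i}(1+u)$ is Eisenstein of degree $\varphi(p^i)$, with constant term $p$. Hence $\Phi_{p^i}(Q)/p\in\Lambda_{\varphi(p^i)}$. Coefficientwise in $\mathbb Q_p[[u]]$, we have
$$\log Q=\lim_{i\to\infty}\frac{Q^{p^i}-1}{p^i}=(Q-1)\prod_{i\ge1}\frac{\Phi_{p^i}(Q)}p=\frac{Q^p-1}{p}\prod_{i\ge2}\frac{\Phi_{p^i}(Q)}p .$$
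Therefore
$$\frac{Q-1}{\log Q}\in\Lambda_{p-1},\qquad\frac{Q^p-1}{p\log Q}\in\Lambda_{p(p-1)}.$$
Multiply by $\log Q$ and reduce modulo $u^{m+1}$. Only the coefficients of $u^j$ with $j\le m-1$ in these two series matter. We obtain $Q-1\in p^{-h}LR$ and $Q^p-1\in p^{1-\lfloor h/p\rfloor}LR$, as required.

*Step 3. Conclusion.*

Write $A-\sum_{i<m}Q^i=\sum_{i=0}^m\alpha_iQ^i$ with $\alpha_i\in\mathbb Z_p$. Then $\sum\alpha_i=N-m$. We modify the right side by elements of $I$ as follows.

- For $i=m,m-1,\dots,p$ in turn, subtract a $\mathbb Z_p$-multiple of $p^{c'}(Q^i-Q^{i-p})$ to make $\alpha_i\in\{0,\dots,p^{c'}-1\}$.
- Then, for $1\le i\le p-1$, subtract a $\mathbb Z_p$-multiple of $p^c(Q^i-1)$ to make $\alpha_i\in\{0,\dots,p^c-1\}$.

The sum $\sum\alpha_i$ is unchanged. So $\alpha_0$ is now a rational integer, and
$$\alpha_0\ge N-(p-1)p^c-(m-p+1)p^{c'}.$$
Since $3^{2/3}>2$, we have
$$m-p+1\le(p-1)h\le p\cdot2^h\le p^{1+2h/3}\le p^{c-c'}.$$
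Hence $\alpha_0\ge N-p^{c+1}\ge0$, by Lemma 4.1.

Thus $A-\sum_{i<m}Q^i-\sum_{i\le m}\alpha_iQ^i\in I$ with all $\alpha_i\in\mathbb N$. Step 1 gives
$$A=\sum_{i<m}Q^{i+\varepsilon_i}+\sum_{i\le m}\alpha_iQ^i,$$
which is a sum of $N$ powers of $Q$. The $m$ exponents $i+\varepsilon_i$ are distinct because $p^{\gamma+1}>m$. ∎

### 4.5 From local solutions to an integer solution

For $y=(y_1,\dots,y_N)$, put $\Pi_j(y)=\sum_iy_i^j$ and $\Pi=(\Pi_1,\dots,\Pi_m)$. Call $y$ *nonsingular* if it has at least $m$ distinct coordinates. By the Vandermonde determinant, the Jacobian of $\Pi$ has rank $m$ at such a point.

We use the asymptotic formula in the Hilbert–Kamke problem. In the range needed here, it is a consequence of Vinogradov's mean value theorem, proved by Bourgain–Demeter–Guth [BDG] and by Wooley. Write $\mathbf e(x)=e^{2\pi ix}$ and $\phi_\beta(x)=\beta_1x+\dots+\beta_mx^m$.

**Theorem (Wooley [Woo, Theorem 1.1]).** *Let $m\ge3$ and $N\ge m(m+1)$. Let $\mathbf n\in\mathbb Z^m$ have sufficiently large positive coordinates, and put $X=\max_j n_j^{1/j}$. The number of $y\in\mathbb N^N$ with $\Pi(y)=\mathbf n$ is*
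$$\Big(\mathfrak J\big(n_1/X,\dots,n_m/X^m\big)\,\mathfrak S(\mathbf n)+o(1)\Big)X^{N-m(m+1)/2}$$
*as $X\to\infty$. Here*
$$\mathfrak J(\mathbf v)=\int_{\mathbb R^m}\Big(\int_0^1\mathbf e(\phi_\beta(x))\,dx\Big)^N\mathbf e(-\beta\cdot\mathbf v)\,d\beta,$$
$$\mathfrak S(\mathbf n)=\sum_{\beta\in(\mathbb Q/\mathbb Z)^m}\Big(\frac1{d_\beta}\sum_{x=1}^{d_\beta}\mathbf e(\phi_\beta(x))\Big)^N\mathbf e(-\beta\cdot\mathbf n),$$
*and $d_\beta$ is the order of $\beta$.*

Both $\mathfrak J$ and $\mathfrak S$ converge absolutely when $N>m(m+1)/2+2$, and hence in this range. See the remark after [Woo, Theorem 1.1], which refers to Arkhipov.

**Lemma 4.3.** *Let $m,N$ be as in this theorem. Let $\mathbf n^{(k)}\in\mathbb Z^m$ and $T_k\to\infty$. Suppose that:*

1. *there is a nonsingular $\xi\in\mathbb R_{>0}^N$ with $n^{(k)}_j/T_k^j\to\Pi_j(\xi)$ for all $j$;*
2. *for every prime $\ell$, there is a nonsingular $\eta_\ell\in\mathbb Z_\ell^N$ with $\mathbf n^{(k)}\to\Pi(\eta_\ell)$ in $\mathbb Z_\ell^m$.*

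*Then $\mathbf n^{(k)}\in\Pi(\mathbb N^N)$ for all large $k$.*

*Proof.* By absolute convergence and Fourier inversion, $\mathfrak J$ is a continuous density for the image under $\Pi$ of Lebesgue measure on $[0,1]^N$.

Likewise, $\mathfrak S$ extends continuously to $\prod_\ell\mathbb Z_\ell^m$, where it is an absolutely convergent Euler product $\prod_\ell\mathfrak S_\ell$. The factor $\mathfrak S_\ell$ is a continuous density for the image under $\Pi$ of Haar measure on $\mathbb Z_\ell^N$.

By the inverse function theorem, near the image of a nonsingular interior point each of these measures dominates a positive multiple of Lebesgue or Haar measure. So each density is positive at such an image.

It follows that $\mathfrak S(\mathbf n^{(k)})\to\prod_\ell\mathfrak S_\ell(\Pi(\eta_\ell))>0$. Also $X/T_k\to\sigma:=\sum_i\xi_i$, and $\xi/\sigma\in(0,1)^N$. So the factor $\mathfrak J$ tends to $\mathfrak J(\Pi(\xi/\sigma))>0$. The number of solutions is therefore positive for large $k$. ∎

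We now construct $G_p$. Lemma 4.3 applies to our $m$ and $N$, by Lemma 4.1.

Write $E_{p,m}(q)=\sum_{a=1}^{p-1}q^aA_a(q^p)$ with $A_a\in\mathbb Z[Q]$. By Lemma 2.2(b), there is a vector $\nu\in\mathbb Z^m$, independent of $a$, with
$$e^{az}A_a(e^{pz})\equiv N+\sum_{j=1}^m\nu_j\frac{z^j}{j!}\pmod{z^{m+1}}.$$
Apply Lemma 4.2 to each $A_a$, and substitute $u=e^{pz}-1$. This gives nonsingular points $\eta^{(a)}\in\mathbb Z_p^N$ with
$$\Pi(a+p\eta^{(a)})=\nu,$$
where scalars are added coordinatewise.

Define injective affine maps $\Psi_a$ by
$$\Psi_a(M)_j=p^{-j}\sum_{i=0}^j\binom ji(-a)^{j-i}M_i\qquad(1\le j\le m),$$
where $M=(M_1,\dots,M_m)$ and $M_0=N$. They have coefficients in $\mathbb Z[1/p]$, and $\Psi_a(\Pi(x))=\Pi((x-a)/p)$ identically in $x$.

Let $\xi=(1,2,\dots,N)$. Let $W_k$ be the product of $p^k$ and the numbers $\ell^k$ for primes $\ell\le k$ with $\ell\ne p$. Put $T_k=kW_k$. By the Chinese remainder theorem, choose $M^{(k)}\in\mathbb Z^m$ such that

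- $M^{(k)}\equiv\nu\pmod{p^k}$;
- $M^{(k)}\equiv\Pi(\xi)\pmod{\ell^k}$ for all primes $\ell\le k$ with $\ell\neq p$;
- $|M_j^{(k)}-T_k^j\Pi_j(\xi)|\le W_k$ for all $j$.

Fix $a$, and put $\mathbf n^{(k)}=\Psi_a(M^{(k)})\in\mathbb Z[1/p]^m$. In $\mathbb Q_p^m$, this sequence tends to $\Pi(\eta^{(a)})\in\mathbb Z_p^m$. So $\mathbf n^{(k)}\in\mathbb Z^m$ for large $k$. For $\ell\ne p$, it tends $\ell$-adically to $\Pi((\xi-a)/p)$. In $\mathbb R$, we have $n_j^{(k)}/T_k^j\to\Pi_j(\xi/p)$. Thus the hypotheses of Lemma 4.3 hold.

Take $k$ large enough for all $a=1,\dots,p-1$ at once. Then there are $y^{(a)}\in\mathbb N^N$ with $\Pi(y^{(a)})=\Psi_a(M^{(k)})$. Since $\Psi_a$ is injective,
$$\Pi(a+py^{(a)})=M^{(k)}\qquad\text{for every }a.$$
The coordinates of $a+py^{(a)}$ form the required multiset $Y_a$. This proves Theorem 3. ∎

## 5. Proof of Theorem 2

First we bound the degrees. Fix the finitely many systems $G_p$ with $p\le r$. Write $n=n_0\prod_{p\le r}p^{k_p}$, where $n_0$ has no prime factor $\le r$. Build $G_n$ using construction (i) for $n_0$, construction (ii) for each $p^{k_p}>1$, and then (iii).

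The ratio of degree to modulus is at most $r$ in (i), is at most $r+\deg G_p$ in (ii), and is additive in (iii). Hence $\deg G_n=O_r(n)$.

Next, Lemma 2.1 shows that if $f$ is balanced modulo $d$, then $f(q^k)$ is balanced modulo $dk$. Define
$$K_n(q)=\sum_{d\mid n}\frac{\lambda(n)}{\lambda(d)}\,G_d(q^{n/d})\in\mathbb N[q].$$
This polynomial is balanced modulo $n$ and has degree $O_r(n)$. Since $G_d\equiv\lambda(d)\rho_d$ modulo $q^d-1$, we have
$$K_n(q)\equiv\lambda(n)\,[n]_q\pmod{q^n-1}.\tag{7}$$

**(a)** By Theorem 1, the stated $f_s$ has integer coefficients. It is balanced modulo $|s|$, and it satisfies (1) by (7). So $(f_s)$ is a lift of order $r$.

**(b)** Sufficiency follows from Theorem 1 and (a). For necessity, Theorem 1 gives the divisibility. By (1), $b_s$ is the sum of the coefficients of $f_s$ at exponents congruent to $1$ modulo $|s|$. So $b_s\ge0$.

**(c)** Let $o_d$ be the number of orbits of size $d$. Evaluating at roots of unity, as in [RSW], shows that $f$ exhibits cyclic sieving exactly when
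$$f(q)\equiv\sum_{d\mid n}o_d\,[d]_{q^{n/d}}\pmod{q^n-1}.$$
If such an $f$ is balanced, then (5) shows that $\lambda(d)$ divides $\sum_{d\mid d'\mid n}o_{d'}$ for every $d\mid n$. Since $\lambda(d)\mid\lambda(d')$ in this sum, downward induction on $d$ gives $\lambda(d)\mid o_d$.

Conversely, suppose $\lambda(d)\mid o_d$ for all $d\mid n$. Then
$$f(q)=\sum_{d\mid n}\frac{o_d}{\lambda(d)}K_d(q^{n/d})$$
is balanced, lies in $\mathbb N[q]$, and exhibits cyclic sieving by (7). Since $f(1)=\#X$, it is the generating function of a statistic on $X$. ∎
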